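\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbT}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}

\begin{document}

\title[Surfaces with isomorphic hyperplane sections]{Surfaces with isomorphic hyperplane sections \\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
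A complex projective surface whose smooth hyperplane sections are all isomorphic to one curve of positive genus is, if smooth, a scroll. This fails in characteristic $p$, and A.~Beauville determined the exceptions among hypersurfaces. We classify the smooth surfaces with isomorphic hyperplane sections in every codimension and every positive characteristic. Besides Fermat surfaces of degree $p^e+1$, the exceptions are the Frobenius-twisted Veronese embeddings of the plane and certain anticanonical embeddings of del Pezzo surfaces in characteristic $2$. As an application, we classify the smooth varieties of any dimension whose smooth curve sections are all isomorphic to one curve of genus at least $2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{0.1}
Let $X\subseteq\mbP^N$ be a smooth projective variety over an algebraically closed field $k$. We say that $X$ has \emph{constant moduli} if its smooth hyperplane sections are mutually isomorphic. The problem of describing such varieties goes back to G.~Fano, who considered surfaces with projectively equivalent sections. In characteristic $0$, it was studied by J.~McKernan, R.~Pardini and S.~L'vovsky (cf.~\cite{McK}, \cite{Par}, \cite{Lvo}). It is the extreme case of the question of how much hyperplane sections vary in moduli, for which see, e.g., \cite{OV}, \cite{Bea2}, \cite{BP} and \cite{CG}.

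For a surface in characteristic $0$, the answer can be read off from the nodal members of a Lefschetz pencil: either the sections are rational or $X$ is a scroll. In characteristic $p>0$, a given embedding may have no Lefschetz pencil, and the answer is different. If $q>1$ is a power of $p$, then the Fermat hypersurface of degree $q+1$, also called the \emph{Hermitian hypersurface}, has constant moduli. A.~Beauville proved that it is the only smooth hypersurface of degree $\geq3$ and dimension $\geq 2$ with this property (cf.~\cite{Bea1}). To our knowledge, the problem has remained open in higher codimension, even for surfaces.

\subsection*{0.2}
Our main result solves the problem for smooth surfaces, with no restriction on $p$ or on the embedding. Write $H$ for the hyperplane class, $V\subseteq H^0(X,H)$ for the space of linear forms, and $g$ for the genus of a smooth hyperplane section. On a del Pezzo surface in characteristic $2$, the Hasse invariant of an anticanonical curve is a linear form $h$ on $H^0(X,-K_X)$ (cf.~(\ref{Ehasse})).

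\begin{intthm}[= Theorem \ref{Tmain}]\label{TA}
Let $X\subseteq\mbP^N$ be a smooth nondegenerate surface in characteristic $p>0$. Then $X$ has constant moduli if and only if one of the following holds, where $q>1$ denotes a power of $p$:
\begin{itemize}
\item[(a)] $g=0$, or $X$ is a scroll;
\item[(b)] $N=3$, and $X$ is projectively equivalent to the Fermat surface of degree $q+1$;
\item[(c)] $(X,H)\cong(\mbP^2,\mcO(q+1))$, and $V$ is contained in the span of the nine monomials $t_it_j^q$ $(0\leq i,j\leq2)$;
\item[(d)] $p=2$, $H=-K_X$, and $h$ vanishes on $V$.
\end{itemize}
\end{intthm}

Thus the surfaces in (c) are the graph of Frobenius in the Segre variety $\mbP^2\times\mbP^2\subseteq\mbP^8$ and its isomorphic projections. The theorem shows in particular that, apart from scrolls, the only curves of positive genus that occur are the Hermitian curves.

\subsection*{0.3}
Taking linear sections gives a classification in all dimensions.

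\begin{intthm}[= Theorem \ref{Thigher}]\label{TB}
Let $X\subseteq\mbP^N$ be a smooth nondegenerate variety of dimension $n\geq3$ and sectional genus $g\geq2$ in characteristic $p>0$. Then the smooth curve sections of $X$ are mutually isomorphic if and only if $X$ is a scroll over a curve or a Hermitian hypersurface.
\end{intthm}

We do not treat the problem for hyperplane sections of varieties of dimension $\geq3$.

\subsection*{0.4}
The proof of Theorem \ref{TA} is organized around the multiplicity $q$ of a general tangent hyperplane section at its point of contact. Outside case (a), this section is a rational curve with a single cusp, and the gonality of the smooth sections is at most $q$ (\S\,\ref{S1}). If $q\geq3$, then the Gauss map factors through the $q$-th power Frobenius morphism (\S\,\ref{S2}). In codimension $\geq2$, a variant of the Grauert--M\"ulich argument shows that $X$ is rational (\S\,\ref{S3}). We then restrict the jet bundle to rational curves if $q\geq3$, and study conic bundles if $q=2$ (\S\,\ref{S4}).

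The descent of the jet bundle attached to a Gauss map factoring through Frobenius is the construction of Y.~Wakabayashi \cite[\S\,1.2]{Wak1}; the case of curves goes back to H.~Kaji \cite{Kaj}. The first step of Proposition \ref{Pplane} is a finite-level counterpart, for surfaces, of a characterization of projective space in \cite{Wak2}.

\subsection*{Notation and Conventions}
The field $k$ is algebraically closed of characteristic $p>0$, varieties are integral, and $\ell$ denotes a prime different from $p$. A \emph{scroll} is a projective bundle over a smooth curve whose fibers are embedded as linear spaces.

Until \S\,\ref{S5}, $X\subseteq\mbP^N$ is a smooth nondegenerate surface of degree $d$. We denote by $\mbT_x\subseteq\mbP^N$ its tangent plane at $x$ and by $J:=J_1(H)$ the first jet bundle of $H$. The Gauss map $x\mapsto\mbT_x$ is the morphism classifying the surjection $V\otimes\mcO_X\to J$.

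Let $\bP$ be the projective space of lines in $V$. For $0\neq s\in V$, we write $C_s\subseteq X$ for the divisor of $s$. These curves form a flat family $f:\mcC\to\bP$, where $\mcC\subseteq X\times\bP$ is a projective bundle over $X$. For a point or a curve $Z\subseteq X$, the subspace of sections vanishing to order $\geq j$ along $Z$ is denoted by $V(-jZ)$. When $N\geq3$, the conormal variety
\[
\mcN:=\{(x,[s])\mid s\in V(-2x)\}
\]
is irreducible of dimension $N-1$. Its image $X^\vee\subseteq\bP$ parametrizes the singular sections. For $s\in V(-2x)$, the \emph{quadratic part} of $s$ is its term of degree $2$ at $x$, a quadratic form on $T_xX$.

\section{Hyperplane sections with constant moduli}\label{S1}

In this section, we check that the surfaces in Theorem \ref{TA} have constant moduli. We then describe the singular sections of an arbitrary surface with constant moduli.

\subsection{}\label{SSex}
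A hypersurface $\sum a_{ij}t_it_j^q=0$ is smooth exactly when $(a_{ij})$ is invertible. In that case it is projectively equivalent to the Fermat hypersurface of degree $q+1$, by Lang's theorem (cf.~\cite{Bea1}, \cite{Che}). Hence the surfaces in (b) and (c) have constant moduli. So do those in (a), since a smooth section of a scroll maps isomorphically to the base curve.

Suppose that $p=2$ and $H=-K_X$, and fix a generator $\xi$ of $H^2(X,K_X)$. Define a linear form $h$ on $H^0(X,-K_X)$ by
\begin{equation}\label{Ehasse}
s\cdot\xi^2=h(s)\,\xi,
\end{equation}
where $\xi^2\in H^2(X,2K_X)$ is the Frobenius pull-back of $\xi$. Under the isomorphism $H^1(C_s,\mcO)\cong H^2(X,K_X)$, Frobenius acts by $\xi\mapsto s\cdot\xi^2$. A smooth $C_s$ is therefore supersingular if and only if $h(s)=0$. There is only one supersingular elliptic curve in characteristic $2$, so the surfaces in (d) have constant moduli.

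\begin{rema}
Case (d) is not contained in the others. For example, take $X=\mbP^1\times\mbP^1$, and let $V$ be spanned by the eight monomials $u^iw^j$ with $0\leq i,j\leq2$ and $(i,j)\neq(1,1)$. This system is very ample. The form $h$ vanishes on it, because $h$ is invariant under the torus.
\end{rema}

\subsection{}
From now until the proof of Theorem \ref{Tmain}, we assume the following:
\begin{itemize}
\item[$(*)$] every smooth $C_s$ is isomorphic to a fixed curve $C$ of genus $g\geq1$, and $X$ is not a scroll.
\end{itemize}
In particular, $N\geq3$.

We shall use Brylinski's theorem on the Radon transform (cf.~\cite{Bry}, \cite[Chap.\,IV]{KW}). It states that the Radon transform of a perverse sheaf on $\mbP^N$ has constant perverse cohomology in all nonzero degrees, and that its $0$-th perverse cohomology defines an equivalence between the categories of perverse sheaves on $\mbP^N$ and on $\bP$, both taken modulo constant ones.

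\begin{prop}\label{Pintegral}
The variety $X^\vee$ is a hypersurface, and $C_s$ is integral for general $[s]\in X^\vee$.
\end{prop}

\begin{proof}
We first show that the local system $\mathcal{L}:=R^1f_*\Ql$ on $\bP\setminus X^\vee$ is not constant. The generic member of a general pencil is a twist of $C$ over $k(t)$. It is given by a homomorphism from the Galois group of $k(t)$ to the finite \'etale group $\mathrm{Aut}(C)$; if $g=1$, we take a base point of the pencil as origin and use $\mathrm{Aut}(C,0)$. This group acts faithfully on $H^1(C,\Ql)$. If $\mathcal{L}$ were constant, the twist would be trivial, and $X$ would be birational to $C\times\mbP^1$. Since $g\geq1$, the projection to $C$ would be a morphism $X\to C$, of degree $1$ on the members of the pencil. Its fibers would be lines, contrary to $(*)$.

Hence $\bP\setminus X^\vee$ is not simply connected, and $X^\vee$ is a hypersurface by purity. It follows that $\mcN\to X^\vee$ is generically finite. So $C_s$ has finitely many singular points, and is reduced, for general $[s]\in X^\vee$.

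The complex $Rf_*\Ql[N+1]$ is the Radon transform of the simple perverse sheaf $\Ql[2]$ on $X$. By the decomposition theorem \cite{BBD} and Brylinski's theorem, it is the direct sum of shifted constant sheaves and one simple perverse sheaf $\mathcal{P}$. Since $\mathcal{L}$ is not constant, $\mathcal{P}$ has full support. Therefore $\mathcal{H}^{1-N}(\mathcal{P})$ is supported in codimension $\geq2$. Outside this support, $R^2f_*\Ql$ has constant rank $1$, which means that $C_s$ is irreducible.
\end{proof}

\begin{prop}\label{Pcusp}
Suppose that $C_s$ is integral and singular. Then its normalization is $\mbP^1$, and it has exactly one singular point $x$, which is unibranch. Moreover,
\[
\mathrm{gon}(C)\leq\mathrm{mult}_x(C_s).
\]
\end{prop}

\begin{proof}
Consider a pencil joining $C_s$ to a smooth section. After a finite base change and localization, we obtain a flat family $\mcY$ over a discrete valuation ring $\Lambda$, with special fiber $C_s$ and with constant generic fiber $C$. The scheme $\mcY$ is Cohen--Macaulay and regular in codimension one, hence normal. Choose a sequence of point blow-ups $\mcZ\to C_\Lambda$ such that the birational map $\mu:\mcZ\to\mcY$ is a morphism. The reduced special fiber of $\mcZ$ is a tree consisting of $C$ and smooth rational curves.

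The strict transform $E$ of $C_s$ has genus $<g$. So $E\cong\mbP^1$, and $\mu$ contracts $C$ to a point $x$. The fibers of $\mu$ are connected, so each of them meets $E$ in at most one point. Thus $E\to C_s$ is bijective.

Let $\mcY'\to\mcY$ be the modification which agrees with $\mu$ near $x$ and is an isomorphism elsewhere. Every curve contracted by $\mcZ\to\mcY'$ is also contracted in $C_\Lambda$, so we get a morphism $\nu:\mcY'\to C_\Lambda$. The Leray spectral sequence for $\mcZ\to\mcY'\to C_\Lambda$ gives $R^1\nu_*\mcO=0$. The strict transform $E'\subseteq\mcY'$ of $C_s$ is contracted by $\nu$, and hence $H^1(E',\mcO)=0$. Therefore $E'$ is smooth, and so is $C_s\setminus\{x\}$.

Put $m:=\mathrm{mult}_x(C_s)$. A general local coordinate on $X$ at $x$ defines a map from a neighborhood of $x\in\mcY$ to $\mathbb{A}^1_\Lambda$. On henselian local rings it induces a finite extension $A\subseteq A'$ of normal domains of degree $m$, with $A$ regular. The curve $C\subseteq\mcZ$ defines a valuation dominating $A'$ with residue field $k(C)$. Its restriction to $\mathrm{Frac}(A)$ has a residue field $\kappa$ with $[k(C):\kappa]\leq m$. This restriction is a divisorial valuation centered at the closed point of a regular surface, so $\kappa\cong k(\mbP^1)$. The inequality follows.
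\end{proof}

\begin{cor}\label{Cbasic}
The following assertions hold:
\begin{itemize}
\item[(i)] For every $(x,[s])\in\mcN$, the quadratic part of $s$ at $x$ is a square. That is, no hyperplane section has a node.
\item[(ii)] If some hyperplane section has an ordinary cusp, then $g=1$.
\item[(iii)] We have $b_1(X)=0$, and no point of $\mbP^N$ lies on all the tangent planes. In particular, $X^\vee$ is not a hyperplane.
\end{itemize}
\end{cor}

\begin{proof}
By Propositions \ref{Pintegral} and \ref{Pcusp}, a general point of $\mcN$ corresponds to a unibranch singularity with $\delta$-invariant $g$. Being a node is an open condition on the irreducible variety $\mcN$, which gives (i). Given (i), being an ordinary cusp is also open: it says that the quadratic and cubic parts have no common zero on $\mbP(T_xX)$. This gives (ii).

The Albanese map contracts an ample rational curve, so it is constant. Thus $b_1(X)=0$ and $c_2(X)\geq3$. A point lying on all the tangent planes would give a section of $T_X(-H)$ whose zero scheme has length $\leq1$. But
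\[
c_2(T_X(-H))=c_2(X)+2g-2\geq3. \qedhere
\]
\end{proof}

\section{Frobenius descent of the Gauss map}\label{S2}

In this section, we relate the singularities of tangent sections to the inseparability of the Gauss map. This settles the case $N=3$.

\subsection{}
From now on, $q\geq2$ denotes the multiplicity of $C_s$ at $x$ for general $(x,[s])\in\mcN$. By Proposition \ref{Pcusp}, we have
\begin{equation}\label{Egon}
\mathrm{gon}(C)\leq q.
\end{equation}
The next proof is the usual argument with Hasse derivatives from the theory of order sequences of curves.

\begin{prop}\label{Pdescent}
Suppose that $q\geq3$ or $q=p=2$. Then $q=p^e$ for some $e\geq 1$, and the Gauss map factors through the $e$-th relative Frobenius morphism $F:X\to X^{(e)}$. Hence $V\otimes\mcO_X\to J$ is the pull-back by $F$ of a surjection $V\otimes\mcO_{X^{(e)}}\to\mcE$ onto a vector bundle.
\end{prop}

\begin{proof}
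Choose affine coordinates $u,w,z_3,\dots,z_N$ such that $u,w$ are \'etale coordinates on a dense open subset of $X$. Let $D^\alpha$ $(\alpha\in\mathbb{Z}_{\geq0}^2)$ be the Hasse derivatives with respect to $u,w$. The space $V(-2x)$ is spanned by the differences between the $z_i$ and their first-order Taylor polynomials at $x$. So each $z=z_i$ satisfies $D^\alpha z=0$ for $2\leq|\alpha|<q$, while $D^\alpha z_i\neq0$ for some $i$ and some $|\alpha|=q$.

Suppose that $q\geq3$, $|\alpha|=q$ and $D^\alpha z\neq0$. If $0<\beta<\alpha$, then one of $|\beta|$ and $|\alpha-\beta|$ lies in $[2,q-1]$, so
\[
\binom{\alpha}{\beta}D^\alpha z=D^\beta D^{\alpha-\beta}z=0.
\]
All these binomial coefficients therefore vanish in $k$. This forces $\alpha\in\{(q,0),(0,q)\}$, with $q$ a power of $p$. If $q=p=2$, the same conclusion follows from Corollary \ref{Cbasic}, (i).

For $1\leq|\beta|<q$, we now have $D^\beta z_u=(\beta_1+1)D^{\beta+(1,0)}z=0$. Likewise $D^\beta z_w=0$, and the Leibniz rule gives $D^\beta(z-uz_u-wz_w)=0$. So $z_u$, $z_w$ and $z-uz_u-wz_w$ are $q$-th powers in $k(X)$. These functions are the coordinates of the Gauss map. Hence it factors through $F$ generically, and then everywhere, since $F$ is a finite homeomorphism and $X^{(e)}$ is normal.
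\end{proof}

\subsection{}
The following is the two-dimensional case of Beauville's theorem \cite{Bea1}. We include the short deduction from the above. Recall that a smooth plane curve of degree $a\geq3$ has gonality $a-1$.

\begin{prop}\label{Phyp}
If $N=3$, then $X$ is as in Theorem \ref{TA}, (b).
\end{prop}

\begin{proof}
A point of an integral plane curve of degree $d\geq3$ has multiplicity $\leq d-1$. So (\ref{Egon}) gives $q=d-1$. If $q=2$, then $X$ is a cubic surface, and the conics residual to a line of $X$ cut out a base-point-free pencil of degree $2$ on that line. This pencil is inseparable by Corollary \ref{Cbasic}, (i), so $p=2$.

Thus Proposition \ref{Pdescent} applies. If $G$ is the equation of $X$, then the $\partial G/\partial t_i$ are the $q$-th powers of sections $m_i$ of a line bundle $\mathcal{M}$ with $\mathcal{M}^{\otimes q}\cong\mcO_X(q)$. The group $\mathrm{Pic}(X)$ is torsion-free (cf.~\cite[Exp.\,XI, Th\'eor\`eme 1.8]{SGA7}), so the $m_i$ are linear forms. Euler's formula gives $G=\sum t_im_i^q$, and we conclude by \S\,\ref{SSex}.
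\end{proof}

\section{Rationality in codimension at least two}\label{S3}

In this section, we show that $X$ is rational whenever $N\geq4$. If $K_X\cdot H\geq0$, then the normal sequence of a general section splits. We show that the splitting depends on the hyperplane only through Frobenius, and that this forces the tangent planes along the section through one point.

\begin{prop}\label{Prational}
If $N\geq4$, then $K_X\cdot H<0$ and $X$ is rational.
\end{prop}

\begin{proof}
Suppose that $K_X\cdot H\geq0$, so that $g\geq2$.

\emph{Step 1: the splitting.} Let $C_\eta$ be the generic fiber of $f$, and let $\mathcal{H}$ be its normal bundle in $X_\eta$. The curve $C_\eta$ becomes constant over a finite separable extension of $k(\bP)$, so its Kodaira--Spencer map vanishes. Hence the $N$-dimensional space of sections of $\mathcal{H}$ induced by $V$ lifts to $T_X|_{C_\eta}$. These sections generate $\mathcal{H}$.

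Let $\mathcal{G}\subseteq T_X|_{C_\eta}$ be the subsheaf generated by global sections. If it had rank $2$, it would be globally generated of degree $\leq-K_X\cdot H\leq0$, hence trivial. This contradicts $h^0(\mathcal{G})\geq N$. So $\mathcal{G}$ has rank $1$ and maps isomorphically onto $\mathcal{H}$.

The differential of the universal section along $X$ is a homomorphism $\theta:T_X\to\mcO(H)\boxtimes\mcO(1)$ on $\mcC$. We have found a rational section $\sigma$ of $T_X(-H)\boxtimes\mcO(-1)$, regular on $C_\eta$, with $\theta(\sigma)=1$. By Proposition \ref{Pintegral}, every prime divisor of $\mcC$ not dominating $\bP$ is the scheme-theoretic inverse image of a hypersurface. So the polar divisor of $\sigma$ is defined by a nonzero homogeneous polynomial $\Phi$ on $V$. Then $\tau:=\Phi\sigma$ is regular, vanishes only in codimension $\geq2$, and satisfies $\theta(\tau)=\Phi$.

Fix a general $x\in X$ and a basis of the fiber of $T_X(-H)$ at $x$. On the fiber of $\mcC\to X$ over $x$, the section $\tau$ is a pair of coprime homogeneous polynomials $\tau_1,\tau_2$ on $V(-x)$, and
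\begin{equation}\label{Ephi}
\Phi|_{V(-x)}=s_1\tau_1+s_2\tau_2.
\end{equation}
Here $s_1,s_2$ are the linear forms on $V(-x)$ giving the differential of a section at $x$. They are independent, and their common kernel is $V(-2x)$.

\emph{Step 2: the vanishing of $d\tau_1$ and $d\tau_2$.} The bundle $T_X(-H)$ is constant along the fibers of $\mcC\to X$. Differentiating along these fibers, we obtain a homomorphism
\[
\tau\wedge d\tau:\ T_{\mcC/X}\longrightarrow\mcO(-K_X-2H)\boxtimes\mcO(2\deg\Phi-2).
\]
The restriction of $T_{\mcC/X}$ to a smooth $C_s$ is $M:=\mathrm{Ker}\bigl((V/ks)\otimes\mcO\to\mcO(H)\bigr)$. By the Koszul complex, $M(H)$ is globally generated. The above map gives a homomorphism
\[
M(H)\longrightarrow\mcO_{C_s}(-K_X-H)=T_{C_s},
\]
which vanishes because $g\geq2$. Hence $\tau_1d\tau_2=\tau_2d\tau_1$. Since $\tau_1$ and $\tau_2$ are coprime, it follows that $d\tau_1=d\tau_2=0$.

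\emph{Step 3: the tangent planes.} Differentiating (\ref{Ephi}) gives
\[
d\Phi|_{V(-x)}=\tau_1\,ds_1+\tau_2\,ds_2.
\]
So if $s\in V(-x)$ and $\Phi(s)\neq0$, then the linear form $d_s\Phi\in V^\vee$ is nonzero and vanishes on $V(-2x)$. In other words, it defines a point of $\mbT_x$, and this point depends only on $s$.

Since $N\geq4$, four general points of $X$ lie on a section $C_s$ with $\Phi(s)\neq0$. Hence four general tangent planes have a common point, and by specialization so do any four. On the other hand, by Corollary \ref{Cbasic}, (iii), no nonempty linear space lies in all the tangent planes. We can therefore choose tangent planes one after another so that the dimension of their intersection drops at each step. After at most four choices the intersection is empty, a contradiction.

Thus $K_X\cdot H<0$, and all plurigenera vanish. In particular, the Picard scheme is reduced, so $b_1(X)=0$ gives $H^1(X,\mcO_X)=0$. The Castelnuovo--Zariski criterion shows that $X$ is rational.
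\end{proof}

\section{Rational surfaces with constant moduli}\label{S4}

In this section, we finish the proof of Theorem \ref{TA}. Until Theorem \ref{Tmain}, we assume $(*)$ and $N\geq4$, so that $X$ is rational. We shall use the well-known splitting of the jet bundles of $\mbP^1$:
\begin{equation}\label{Ejet}
J_1(\mcO(a))\cong
\begin{cases}
\mcO(a-1)^{\oplus2}&\text{if }p\nmid a,\\
\mcO(a)\oplus\mcO(a-2)&\text{if }p\mid a.
\end{cases}
\end{equation}

\subsection{}
We begin with tangent sections of multiplicity at least $3$.

\begin{prop}\label{Pplane}
If $q\geq3$, then $X$ is as in Theorem \ref{TA}, (c).
\end{prop}

\begin{proof}
Let $R\subseteq X$ be a smooth rational curve with $R^2=r\in\{0,1\}$, and put $a:=H\cdot R$. The exact sequence
\[
0\longrightarrow\mcO(a-r)\longrightarrow J|_R\longrightarrow J_1(\mcO(a))\longrightarrow0
\]
splits by (\ref{Ejet}). The degrees of the three summands of $J|_R$ lie in $\{a,a-1,a-2\}$. They are divisible by $q$ by Proposition \ref{Pdescent}, so they are equal. This forces $r=1$, $p\nmid a$ and $q\mid a-1$.

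Every rational surface other than $\mbP^2$ contains such a curve with $r=0$. Hence $(X,H)\cong(\mbP^2,\mcO(a))$ with $a\geq3$ and $q\mid a-1$. By (\ref{Egon}), we have $a=q+1$.

The three partial derivatives identify $J$ with $\mcO(q)^{\oplus3}$. Let $\mcE$ be as in Proposition \ref{Pdescent}. Then $\mcE(-1)$ is trivial on every line, hence trivial. The isomorphism $F^*\mcE\cong J$ is thus given by a constant matrix. Consequently, the partial derivatives of every $s\in V$ are $q$-th powers of linear forms. Euler's formula shows that $s$ is a linear combination of the $t_it_j^q$.
\end{proof}

\subsection{}
It remains to treat $q=2$. By a \emph{conic bundle}, we mean a morphism $\pi:X\to\mbP^1$ whose general fiber is a smooth conic and whose other fibers are smooth conics or pairs of distinct intersecting lines.

\begin{lemma}\label{Lconic}
Suppose that $q=2$. If $g=1$, then $H=-K_X$. Moreover, for any $g$, either $(X,H)\cong(\mbP^2,\mcO(3))$ or $X$ has a conic bundle.
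\end{lemma}

\begin{proof}
Since $X$ is rational, the restriction $H^0(X,K_X+H)\to H^0(C_s,K_{C_s})$ is bijective for every smooth $C_s$. Every point of $X$ lies on a smooth section, because $X^\vee$ is not a hyperplane. So $|K_X+H|$ has no base points. If $g=1$, this gives $H=-K_X$. In that case either $X\cong\mbP^2$, or $X$ dominates a Hirzebruch surface, whose ruling gives a conic bundle.

If $g\geq2$, then $C$ is hyperelliptic by (\ref{Egon}). Let $\pi$ be the morphism defined by $|K_X+H|$. If it were generically finite, a general section through a general point $x$ would contain no other point of $\pi^{-1}(\pi(x))$. But the section contains the hyperelliptic conjugate of $x$. So the image of $\pi$ is the canonical image $\mbP^1$ of $C_s$, and the fibers $R$ satisfy $H\cdot R=2$ and $K_X\cdot R=-2$. A line contained in a fiber has canonical degree $-1$, so it is a $(-1)$-curve. Hence $\pi$ is a conic bundle.
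\end{proof}

\begin{prop}\label{Podd}
If $q=2$, then $p=2$.
\end{prop}

\begin{proof}
Suppose that $p$ is odd. Then a vector space of binary quadratic forms consisting of squares has dimension $\leq1$. We shall use three facts.
\begin{itemize}
\item[(1)] For each $x$, the quadratic parts of the elements of $V(-2x)$ are mutually proportional. This follows from Corollary \ref{Cbasic}, (i).
\item[(2)] Let $R$ be a smooth rational curve with $R\cdot(H-R)=2$. Then the subspace $V(-R)/V(-2R)\subseteq H^0(R,\mcO(2))$ consists of squares, so it has dimension $\leq1$. Indeed, a simple zero would give a node.
\item[(3)] If $H=-K_X$ and $d\geq5$, then $N\geq5$. Indeed, the double point formula in $\mbP^4$ reads $d^2-7d+12=0$.
\end{itemize}

First, let $(X,H)=(\mbP^2,\mcO(3))$, and let $R=\{l=0\}$ be a general line. By (2) and (3), we have $\dim V(-2R)\geq N-4\geq1$. Take $l^2l'\in V$. At a general point $x\in R$, the direction of $R$ is general, so (1) forces $l'(x)=0$. Hence $V(-2R)=kl^3$. It follows that $N=5$ and that $V$ contains all cubes, so $p=3$. Exterior differentiation $V\to H^0(\Omega_{\mbP^2}(3))$ kills the three-dimensional space of cubes, and its image generates $\Omega_{\mbP^2}(3)$ because $V$ is very ample. A rank $2$ bundle generated by three sections satisfies $c_2=c_1^2$. Here $c_2=3$ and $c_1^2=9$, a contradiction.

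Next, let $R$ be a smooth fiber of a conic bundle. We have $V(-R)\neq V(-2R)$. Otherwise $X$ would be tangent to the plane of $R$ along $R$, and $R^2$ would be $4$. By (2), we get $\dim V(-2R)=N-3$, and there is $z\in V(-R)$ whose image in $H^0(R,\mcO(2))$ is nonzero and has a double zero $b$.

All elements of $V(-R)$ are singular at $b$, so $\mbT_b$ is the plane of $R$. We may thus choose affine coordinates on $\mbP^N$ of which the first two, $u$ and $w$, are local coordinates of $X$ at $b$, with $R=\{w=u^2\}$. Give $u,w$ the weights $1,2$. Then
\[
z=(w-u^2)(\alpha w+\beta u^2)+(\text{terms of weight}\geq5),\qquad\alpha+\beta\neq0.
\]
By Corollary \ref{Cbasic}, (i), the Hessian $z_{uu}z_{ww}-z_{uw}^2$ vanishes identically. Its part of weight $2$ is
\[
4\alpha(\beta-\alpha)\,w-4\bigl(6\alpha\beta+(\beta-\alpha)^2\bigr)u^2.
\]
Hence $\alpha=\beta\neq0$ and $p=3$. After scaling, the leading part of $z$ is $w^2-u^4$.

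Subtract from $z$ its first-order Taylor polynomial at the point $(\epsilon,0)$. The quadratic part of the resulting section is nonzero, and it vanishes on a vector $(1,\lambda)$ with $\lambda=-z_{uw}/z_{ww}=O(\epsilon^2)$. The value of the cubic part on this vector is $-\epsilon+O(\epsilon^2)$. So at a general point of the curve $w=0$ through $b$, we obtain an ordinary cusp. By Corollary \ref{Cbasic}, (ii), and Lemma \ref{Lconic}, we have $g=1$ and $H=-K_X$. Also, $d\leq8$, since $X\not\cong\mbP^2$.

For $x\in R\setminus\{b\}$, some hyperplane contains $\mbT_x$ but not $R$. Its quadratic part is nonzero on $T_xR$, since $R$ is a conic. By (1), every element of $V(-2R)$ therefore has zero quadratic part at $x$. Thus $V(-2R)=V(-3R)$, and the class $A:=H-3R$ satisfies
\[
h^0(A)\geq N-3\geq1,\qquad H\cdot A=d-6\leq2,\qquad A^2=d-12<0.
\]
In particular, $d\geq7$. By (3), we get $N\geq5$ and $h^0(A)\geq2$. Lines on $X$ are $(-1)$-curves and do not move, so the general member of $|A|$ is an irreducible moving conic. This contradicts $A^2<0$.
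\end{proof}

\begin{prop}\label{Ptwo}
If $q=p=2$, then $g=1$.
\end{prop}

\begin{proof}
Suppose that $g\geq2$. Let $\pi:X\to\mbP^1$ be a conic bundle, with fibers $R_a$, and let $\rho:\mcC\to\mbP^1\times\bP$ be the induced morphism. Pushing forward the defining sequence of $\mcC\subseteq X\times\bP$ gives
\[
0\longrightarrow\mcO\longrightarrow\rho_*\mcO_\mcC\longrightarrow R^1\pi_*\mcO(-H)\boxtimes\mcO(-1)\longrightarrow0.
\]
The last term is $\mcO(-g-1,-1)$, so the sequence splits. Hence, wherever $\rho$ is finite, $\mcC$ is given by an equation
\[
y^2+B_s(t)\,y=D_s(t).
\]
Here $B_s$ is a binary form of degree $g+1$ depending linearly on $s$, and $D_s$ is a binary form of degree $2g+2$ depending quadratically on $s$. For each $a\in\mbP^1$, put $V_a:=\{s\in V\mid B_s(a)=0\}$. This is a hyperplane, since a general section meets $R_a$ in two distinct points. In particular, the space $B(V)$ of binary forms has no base point.

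\emph{Step 1: the forms $B_s$.} For general $a$, put $Z_a:=\bigcup_{x\in R_a}V(-2x)$. By Proposition \ref{Pintegral}, this is an irreducible cone of dimension $N-1$ whose general member defines an integral curve. It is thus a hypersurface in $V_a$. It is not a linear space, for otherwise the linear forms on $V$ vanishing on it would give two independent sections of $J^\vee|_{R_a}$. This bundle is an extension of $T_X(-H)|_{R_a}\cong\mcO\oplus\mcO(-2)$ by $\mcO(-2)$, so it has at most one. Therefore $Z_a$ spans $V_a$.

Let $s\in Z_a$ be general, and suppose that $B_s\neq0$. By Proposition \ref{Pcusp}, the zeros of $B_s$ are the branch points of a separable double cover $\mbP^1\to\mbP^1$. In characteristic $2$ there is only one branch point, and it must be $a$. Hence $B(V_a)\subseteq k\,(t-a)^{g+1}$. Since $B(V)$ has no base point, it has dimension $2$ and contains $(t-a)^{g+1}$ for general $a$, hence for all $a$. It follows that $g+1$ is a power of $2$, so $g+1\geq4$, and that
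\[
B(V_a)=k\,(t-a)^{g+1}\quad\text{for every }a\in\mbP^1.
\]

\emph{Step 2: the forms $D_s$.} Fix any $a$, working in one of the two standard charts. For $s\in V_a$, write $D_s=\sum_jd_j(t-a)^j$. After adding $\sqrt{d_0}+\sqrt{d_2}\,(t-a)$ to $y$, the equation becomes
\[
y^2\equiv d_1(t-a)+d_3(t-a)^3\pmod{(t-a)^4}.
\]
So if $C_s$ contains no component of $R_a$, then it is smooth over $a$ exactly when $d_1\neq0$. It has an ordinary cusp when $d_1=0$ and $d_3\neq0$.

For \emph{every} $a$, the quadratic form $d_1$ on $V_a$ is nonzero. Indeed, there is a section meeting $R_a$ in a single point and smooth at that point. If $R_a$ is smooth, take a general hyperplane containing one of its tangent lines. If $R_a$ is singular, take a general hyperplane through its singular point.

For \emph{general} $a$, both $d_1$ and $d_3$ vanish on $Z_a$, by Corollary \ref{Cbasic}, (ii). Since $Z_a$ is an irreducible nonlinear hypersurface of $V_a$, the form $d_3$ is a scalar multiple of $d_1$.

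\emph{Step 3: the contradiction.} Write the sum of the monomials of $D_s(t_0,t_1)$ with odd exponents as $t_0t_1P_s(t_0^2,t_1^2)$, where $P_s$ has degree $g$. In either chart, $d_1=P_s(a^2)$ and $d_3=P_s'(a^2)$. Let $\mathcal{V}$ be the vector bundle on $\mbP^1$ with fibers $V_a$, and let $\varphi:\mbP^1\to\mbP^1$ be the map $a\mapsto a^2$. The first jet of $P_s$ at $a^2$ is quadratic in $s$, so it defines a homomorphism
\[
(S^2\mathcal{V}^\vee)^\vee\longrightarrow\varphi^*J_1(\mcO(g)).
\]
By Step 2, it has generic rank $1$, and its composite with $\varphi^*J_1(\mcO(g))\to\mcO(2g)$ is surjective. Its image is therefore isomorphic to $\mcO(2g)$. But $g$ is odd, so the target is $\mcO(2g-2)^{\oplus2}$ by (\ref{Ejet}). This is impossible.
\end{proof}

\subsection{}
We now combine the cases.

\begin{thm}[= Theorem \ref{TA}]\label{Tmain}
A smooth nondegenerate surface $X\subseteq\mbP^N$ has constant moduli if and only if it satisfies one of the conditions (a)--(d) of Theorem \ref{TA}.
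\end{thm}

\begin{proof}
Sufficiency was proved in \S\,\ref{SSex}. Conversely, suppose that $X$ has constant moduli and does not satisfy (a). Then $(*)$ holds. If $N=3$, Proposition \ref{Phyp} gives (b). If $N\geq4$ and $q\geq3$, Proposition \ref{Pplane} gives (c).

If $N\geq4$ and $q=2$, then $p=2$ and $H=-K_X$, by Propositions \ref{Podd} and \ref{Ptwo} and Lemma \ref{Lconic}. Suppose that $h|_V\neq0$. Then a general section is ordinary. By Corollary \ref{Cbasic}, (iii), the hyperplane $\{h=0\}\subseteq\bP$ is not contained in the irreducible hypersurface $X^\vee$. So some smooth section is supersingular, a contradiction. Hence (d) holds.
\end{proof}

\section{Curve sections of higher-dimensional varieties}\label{S5}

In this last section, we deduce Theorem \ref{TB} by deciding which surfaces in Theorem \ref{TA} extend to higher dimension.

\begin{thm}[= Theorem \ref{TB}]\label{Thigher}
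Let $X\subseteq\mbP^N$ be a smooth nondegenerate variety of dimension $n\geq3$ and sectional genus $g\geq2$. Its smooth curve sections are mutually isomorphic if and only if it is a scroll over a curve or a Hermitian hypersurface.
\end{thm}

\begin{proof}
Sufficiency follows as in \S\,\ref{SSex}. Conversely, a general surface section $S$ has constant moduli. Since $g\geq2$, it is a scroll, or it is as in (b) or (c) with $q\geq3$.

Suppose that $S$ is a scroll. By the weak Lefschetz theorem, $b_1(X)=b_1(S)>0$, so the Albanese map of $X$ is not constant. It contracts the lines of $S$. The pull-back $A$ of an ample class thus satisfies $A^2\cdot H^{n-2}=0$, and the Albanese image is a curve. Let $X\to\Gamma$ be the Stein factorization. Its general fiber is integral, since the base is a curve. By Bertini's theorem, so is the general fiber of $S\to\Gamma$, which is therefore a line. Hence all fibers of the flat morphism $X\to\Gamma$ have degree $1$, and $X$ is a scroll.

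Suppose that $S$ is as in (b). Then $X$ is a hypersurface $G=0$ of degree $q+1$. The restriction of $G$ to a general line is a linear combination of the monomials $t_it_j^q$. So $G(x+ty)$ has no terms in $t^2,\dots,t^{q-1}$, that is, $D^\alpha G=0$ for $2\leq|\alpha|<q$. The computation in the proof of Proposition \ref{Pdescent} works in any number of variables and shows that the partial derivatives of $G$ are $q$-th powers. By Euler's formula and \S\,\ref{SSex}, $X$ is Hermitian.

Finally, suppose that $S$ is as in (c), and let $T\supseteq S$ be a smooth three-dimensional linear section. By the weak Lefschetz theorem, $H^2(T,\mathbb{Z}_\ell)\to H^2(S,\mathbb{Z}_\ell)\cong\mathbb{Z}_\ell$ is injective with torsion-free cokernel. It is nonzero, so it is bijective for all $\ell\neq p$. Since $q+1$ is prime to $p$, the degree of every curve in $T$ is divisible by $q+1$. By adjunction, $-K_T$ is numerically equivalent to $\frac{q+4}{q+1}H$. Thus $T$ is a Fano threefold on which every curve has anticanonical degree $\geq q+4$. This contradicts Mori's theorem \cite{Mor} that a smooth Fano threefold contains a rational curve of anticanonical degree $\leq4$.
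\end{proof}

\end{document}
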